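\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Structure of Bismut K\"ahler-like manifolds]{A short proof of the structure theorems for Bismut K\"ahler-like manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Zhao and Zheng on Bismut K\"ahler-like ({\em BKL}) manifolds: the structure theorems, the flatness of Bismut Ricci flat metrics, and the classification in dimensions $4$ and $5$. The proof starts from the definition. Earlier proofs take the parallelness of the torsion as an input. Here it follows from a comparison of types and one trace, and the same trace produces the abelian subalgebra that controls the curvature.
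\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}

A connected Hermitian manifold $(M^n,g)$ of complex dimension $n$ carries exactly one connection $\nabla$ which preserves $g=\la\,,\ra$ and $J$ and whose torsion $T$ is a $3$-form. This is the {\em Bismut connection} \cite{Bismut,Strominger}. Following \cite{AOUV}, the manifold is called {\em Bismut K\"ahler-like}, or {\em BKL}, if the curvature $R$ of $\nabla$ satisfies
\[ R_{xy}z+R_{yz}x+R_{zx}y=0, \qquad R_{Jx\,Jy}=R_{xy}. \]
The first identity gives the pair symmetry $\la R_{xy}z,w\ra=\la R_{zw}x,y\ra$, so it implies the second.

Zhao and Zheng \cite{ZZ} proved that the {\em BKL} metrics are the pluriclosed metrics with $\nabla T=0$. With Yau \cite{YZZ} they classified {\em BKL} threefolds, and in \cite{ZZ45} they obtained the five theorems below. Barbaro, Pediconi and Tardini \cite{BPT} then classified complete simply-connected {\em BKL} manifolds in all dimensions, and Moroianu and Schwahn \cite{MS} extended this to all geometries with parallel, closed, skew-symmetric torsion. Our purpose is to give a simpler proof of all five theorems of \cite{ZZ45}.

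To state them, take a unitary frame $e$ and write $T(e_i,e_k)=-2\sum_j T^j_{ik}e_j$, so that the $T^j_{ik}$ are the Chern torsion components of \cite{ZZ45}. Put $\eta_k=\sum_i T^i_{ik}$, $X_\eta=\sum_k\ov{\eta}_ke_k$, and
\[ A_{i\ov j}=\sum_{q,k}T^q_{ik}\ov{T^q_{jk}},\qquad B_{i\ov j}=\sum_{q,k}T^j_{qk}\ov{T^i_{qk}},\qquad \phi_i^j=\sum_q T^j_{iq}\ov{\eta}_q .\]
Let $r$ be the rank of $B$. A {\em BKL} manifold is {\em full} if $A>0$. A {\em K\"ahler de Rham factor} is a K\"ahler factor of positive dimension in a Hermitian product decomposition of the universal cover. For incomplete metrics the product is understood locally, its factors being given by parallel distributions on the universal cover.

\begin{theorem}\label{thm1}
On a BKL manifold $(M^n,g)$ with $n\geq2$, one has $\ker\phi=\ker B$ and $\ker A\subseteq\ker B\cap X_\eta^\perp$. If $A>0$, then $r\geq\frac n2$. If $g$ is complete, then $A>0$ exactly when there is no K\"ahler de Rham factor.
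\end{theorem}

\begin{theorem}\label{thm2}
A BKL manifold with $n\geq4$ and $r=n-1$ is full and Bismut flat.
\end{theorem}

The third theorem answers a conjecture of \cite{YZZ}.

\begin{theorem}\label{thm3}
Suppose that a BKL manifold has no irreducible K\"ahler de Rham factor of dimension greater than one. If its first Bismut Ricci curvature is zero, then it is Bismut flat.
\end{theorem}

The classification involves two constructions from \cite{ZZ45}. First, let $(S_j,\omega_{S_j})$, $1\leq j\leq q$, be non-K\"ahler {\em BKL} surfaces, and let $\psi_j$ be the $(1,0)$-form $\eta/|\eta|$ of $S_j$. Take an invertible matrix $(d_{ij})$ such that $h_{jk}=\sum_i d_{ij}\ov{d_{ik}}$ has zero real part for $j\neq k$. The {\em pluriclosed twisted product} is the complex manifold $S_1\times\cdots\times S_q$ with the metric
\begin{equation}\label{eq:twist}
\omega=\sum_j\omega_{S_j}+\sqrt{-1}\,\sum_{j,k}(h_{jk}-\delta_{jk})\,\psi_j\wedge\ov{\psi}_k .
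\end{equation}

\begin{theorem}\label{thm4}
Let $(M^n,g)$ be a complete full BKL manifold with $n\geq4$ and $r=\frac n2$. Then its universal cover is a pluriclosed twisted product of $r$ non-K\"ahler BKL surfaces. Every complete, simply-connected, full BKL fourfold is Bismut flat or a pluriclosed twisted product of two BKL surfaces.
\end{theorem}

Second, a {\em Sasakian $3$-manifold} is a Riemannian $3$-manifold $L$ with a unit Killing field $Y$ such that $\frac1c\nabla^gY$ is an orthogonal complex structure on $H=Y^\perp$ for some constant $c>0$. Here $\nabla^g$ is the Levi-Civita connection. A {\em multiple product} of Sasakian $3$-manifolds is a Riemannian product $L_1\times\cdots\times L_q\times\RR^s$ with the following $J$. On $H_i$ it is $\frac1{c_i}\nabla^gY_i$. On the frame formed by the $Y_i$ and the coordinate fields of $\RR^s$, it acts by a constant skew-symmetric orthogonal matrix.

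\begin{theorem}\label{thm5}
Every complete, simply-connected, full BKL fivefold is Bismut flat or a multiple product $L_1\times L_2\times L_3\times\RR$ of Sasakian $3$-manifolds.
\end{theorem}

The known routes to these theorems have two stages. The first is the theorem $\nabla T=0$ of \cite{ZZ}, proved there by a long computation in components, first for $\eta$ and then for $T$. For the second stage, \cite{ZZ45} builds special frames and analyzes the eigenvalues of $\phi$ case by case. The proof in \cite{BPT} uses the Samelson--Pittie classification of complex structures on compact Lie algebras \cite{Samelson,Pittie} and the resulting root space decomposition. The proof in \cite{MS} uses the classification of stabilizer-irreducible geometries with parallel skew torsion.

We use none of these results. In \S\ref{tor}, a comparison of types shows that the Jacobi identity for $T$ can fail only along $\ker B$ and its conjugate. One trace then shows that this subspace is abelian. This gives $\nabla T=0$ together with the Cartan subalgebra that \cite{BPT} takes from Pittie's theorem. It is the main simplification, and to our knowledge the argument is new. In \S\ref{curv}, curvature off the K\"ahler factor yields a derivation of rank two, and hence a $3$-dimensional ideal. What remains is a dimension count and one explicit biholomorphism. The only results quoted are the Bianchi identity with torsion, de Rham's theorem, and textbook facts on compact Lie algebras.

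Several ideas are borrowed. Treating $T$ as a Lie bracket and splitting $M$ along its ideals comes from \cite{AFF} and \cite{BPT}, and \cite{BPT} also recovers the low-dimensional classifications from this splitting. The connection with torsion $\frac13T$ in Lemma \ref{lem1} appears in \cite{AFr,AFe,IS}. The first formula of that lemma and the identity \eqref{eq:Bphi} are in \cite{ZZ}. Deducing Theorem \ref{thm3} from a diagonal form of the curvature follows \cite{ZZ45}.

\section{The torsion of {\em BKL} manifolds}\label{tor}

Fix $p\in M$ and put $\fg=T_pM$ and $V=T^{1,0}_pM$. All tensors are extended complex linearly, and $|u|^2=\la u,\ov u\ra$. We write
\[ [x,y]=\ad_xy=T(x,y),\qquad T(x,y,z)=\la[x,y],z\ra .\]
In this paper the bracket never means the Lie bracket of vector fields. Each $\ad_x$ is skew-symmetric, and $\nabla_x=\nabla^g_x+\frac12\ad_x$. Since $J$ is parallel and integrable, $[V,V]\subseteq V$, that is, $T(V,V,V)=0$. The failure of the Jacobi identity is measured by the $4$-form
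\begin{equation}\label{eq:sigma}
\sigma(x,y,z,w)=\la[x,y],[z,w]\ra+\la[y,z],[x,w]\ra+\la[z,x],[y,w]\ra .
\end{equation}
Define $\sigma_{xy}$ by $\la\sigma_{xy}z,w\ra=\sigma(x,y,z,w)$, and let an endomorphism $F$ act on forms by $(F\cdot\alpha)(x_1,\dots,x_k)=-\sum_i\alpha(x_1,\dots,Fx_i,\dots,x_k)$. Then \eqref{eq:sigma} can be rewritten in two ways:
\begin{equation}\label{eq:two}
\ad_x\cdot\, T=-\iota_x\sigma,\qquad \ad_x\ad_y-\ad_y\ad_x=\ad_{[x,y]}-\sigma_{xy}.
\end{equation}
With $\mathfrak S$ the cyclic sum over $x,y,z$, the first Bianchi identity for a connection with torsion \cite[Ch.~III, Theorem 5.3]{KN} reads
\begin{equation}\label{eq:bianchi}
\mathfrak S\,\la R_{xy}z,w\ra=\sigma(x,y,z,w)+\mathfrak S\,(\nabla_xT)(y,z,w).
\end{equation}
In the rest of this section and in \S\ref{curv}, $g$ is {\em BKL}.

\begin{lemma}\label{lem1}
The form $\sigma$ has type $(2,2)$, and
\[ 3\nabla_xT=-\iota_x\sigma,\qquad 3\nabla_x\sigma=\ad_x\cdot\,\sigma,\qquad 9R_{xy}\cdot\sigma=(2\ad_{[x,y]}-\sigma_{xy})\cdot\sigma .\]
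\end{lemma}

\begin{proof}
The expression $\mathfrak S(\nabla_xT)(y,z,w)-(\nabla_wT)(x,y,z)$ is a multiple of the alternation of $\nabla T$, so it is a $4$-form. Its first term is $-\sigma$ by \eqref{eq:bianchi}. Hence $\nabla T$ is itself a $4$-form, and \eqref{eq:bianchi} becomes $3\nabla T=-\sigma$. As $\nabla$ preserves types, it follows that $\sigma(\,\cdot\,,V,V,V)=0$. So the real form $\sigma$ has type $(2,2)$.

By \eqref{eq:two}, $T$ is parallel for the metric connection $\nabla'_x=\nabla_x-\frac13\ad_x$. Therefore $\nabla'\sigma=0$, which is the second formula. Since $\ad$ is $\nabla'$-parallel and $\nabla'$ has torsion $\frac13T$, the two curvatures are related by
\[ R_{xy}=R'_{xy}+\tfrac19\ad_{[x,y]}+\tfrac19(\ad_x\ad_y-\ad_y\ad_x). \]
The third formula now follows from $R'_{xy}\cdot\sigma=0$ and \eqref{eq:two}.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem2}
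If $U\in[V,V]$, then $\iota_U\sigma=\iota_{\ov U}\sigma=0$.
\end{lemma}

\begin{proof}
We may assume $U=[Z,W]$ with $Z,W\in V$. Since $R_{ZW}=0$, Lemma \ref{lem1} gives
\[ 6\nabla_U\sigma=2\ad_U\cdot\,\sigma=\sigma_{ZW}\cdot\sigma .\]
The left side has type $(2,2)$. The operator $\sigma_{ZW}$ kills $V$ and maps $\ov V$ into $V$, so the right side has type $(1,3)$. Both sides therefore vanish, and $\ad_U\cdot\,\sigma=0$.

Let $x$ be the real or the imaginary part of $U$. Then $\ad_x\cdot\,\sigma=0$, and since $[x,x]=0$ we get $\ad_x\cdot\,\iota_x\sigma=\iota_x(\ad_x\cdot\,\sigma)=0$. The action of $\ad_x$ on $3$-forms is skew-symmetric, so
\[ |\iota_x\sigma|^2=-\la\ad_x\cdot\, T,\iota_x\sigma\ra=\la T,\ad_x\cdot\,\iota_x\sigma\ra=0. \qedhere\]
\end{proof}

In bracket notation, with $\xi=\sum_k[e_k,\ov e_k]$ and $Z\in V$, the tensors of the introduction are
\begin{gather*}
4A(Z,\ov Z)=\sum_k|[Z,e_k]|^2,\qquad 4B(Z,\ov Z)=\sum_{k,\ell}|T(Z,\ov e_k,\ov e_\ell)|^2,\\
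2\eta(Z)=\tr(\ad_Z|_V)=\la Z,\xi\ra,\qquad 2\phi(Z)=[X_\eta,Z].
\end{gather*}
Thus $N=\ker B$ is the Hermitian orthogonal complement of $[V,V]$ in $V$. For a real vector $x=X+\ov X$ with $X\in V$, the operator $\ad_x$ commutes with $J$ if and only if $T(x,\ov V,\ov V)=0$, that is, $X\in N$. So the subspace
\[ \ft=\{x\in\fg:\ \ad_xJ=J\ad_x\} \]
is $J$-invariant, and its complexification is $N\oplus\ov N$.

For $Z,W\in V$, the definition \eqref{eq:sigma} gives
\begin{equation}\label{eq:diag}
\sigma(Z,W,\ov Z,\ov W)=|[Z,W]|^2-|[Z,\ov W]|^2-\la[Z,\ov Z],[W,\ov W]\ra .
\end{equation}
Splitting $[Z,\ov e_k]$ into its two types, we find $\sum_k|[Z,\ov e_k]|^2=4A(Z,\ov Z)+4B(Z,\ov Z)$. Hence
\begin{equation}\label{eq:trace}
\sum_k\sigma(Z,e_k,\ov Z,\ov e_k)=-4B(Z,\ov Z)-\la[Z,\ov Z],\xi\ra .
\end{equation}

\begin{proposition}\label{prop1}
We have $[\ft,\ft]=0$, $\sigma=0$ and $\nabla T=0$. In particular, $\fg$ is a Lie algebra with an invariant inner product.
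\end{proposition}

\begin{proof}
For $Z,W\in N$, both $\ad_Z$ and $\ad_{\ov W}$ preserve types, so $[Z,\ov W]\in\ov V\cap V=0$. Thus the right side of \eqref{eq:trace} vanishes for $Z\in N$. Choose $e$ adapted to $V=[V,V]\oplus N$. By Lemma \ref{lem2} and \eqref{eq:diag}, the left side is $\sum_{e_k\in N}|[Z,e_k]|^2$. Hence $[N,N]=0$ as well, and $[\ft,\ft]=0$.

By \eqref{eq:sigma}, $\sigma$ now vanishes when all its arguments lie in $N\oplus\ov N$. By Lemma \ref{lem2}, it vanishes when one argument lies in $[V,V]$ or its conjugate. So $\sigma=0$ at every point, and $\nabla T=0$ by Lemma \ref{lem1}.
\end{proof}

\begin{remark}
It follows from \eqref{eq:two} that $\nabla^gT=0$, so $dT=0$, which means that $g$ is pluriclosed. This reproves the conjecture of \cite{AOUV} that was settled in \cite{ZZ}.
\end{remark}

Let $\fz$ be the center of $\fg$, and put $K=\fz\cap J\fz$.

\begin{lemma}\label{lem3}
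We have $\ker\phi=N$ and $\ker A=K^{1,0}$, and $\ft$ is a maximal abelian subalgebra of $\fg$.
\end{lemma}

\begin{proof}
By the Jacobi identity the trace $\eta$ vanishes on $[V,V]$. So $X_\eta\in N$, and $N\subseteq\ker\phi$ because $N$ is abelian. Since $\ov\xi=-\xi$, we have $\xi=2(\ov X_\eta-X_\eta)$, and \eqref{eq:trace} becomes
\begin{equation}\label{eq:Bphi}
B(Z,\ov Z)=2\,\mathrm{Re}\,\la\phi(Z),\ov Z\ra .
\end{equation}
Thus $\ker\phi=N$. If $x=Z+\ov Z$ commutes with $\ft$, then $[X_\eta,x]=0$. As $\ad_{X_\eta}$ preserves types, $\phi(Z)=0$, and so $x\in\ft$.

Finally, let $Z\in\ker A$, that is, $[Z,V]=0$. Then $\la[Z,\ov Z],V\ra=0$, so the imaginary vector $[Z,\ov Z]$ is zero. Now \eqref{eq:diag} gives $[Z,\ov V]=0$. So the real and imaginary parts of $Z$ are central, which means $Z\in K^{1,0}$. The reverse inclusion is clear.
\end{proof}

\section{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{curv}

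We use three standard facts \cite{Knapp}. A Lie algebra with an invariant inner product is the orthogonal sum of its center and its simple ideals. Every derivation of a semisimple Lie algebra is inner. A compact simple Lie algebra of rank $\rho$ with $m$ positive roots has dimension $\rho+2m$, where $m=1$ if $\rho=1$, and $m>\rho$ otherwise.

Write $\fg=\fz\oplus\fk$, where $\fk=\bigoplus_i\fk_i$ is the sum of the simple ideals. Being maximal abelian, $\ft$ splits as $\fz\oplus\ft'$, where $\ft'=\bigoplus_i\ft_i$ and $\ft_i$ is maximal abelian in $\fk_i$. The orthogonal complement of $\ft_i$ in $\fk_i$ is $H_i=[\ft_i,\fg]$, which is $J$-invariant by the definition of $\ft$. The orthogonal complement of $K$ in $\ft$ is $\ft'+J\ft'$. So we have an orthogonal, $J$-invariant decomposition
\begin{equation}\label{eq:dec}
\fg=K\oplus(\ft'+J\ft')\oplus\bigoplus_iH_i .
\end{equation}
Put $\rho_i=\dim\ft_i$ and $r_i=\frac12\dim H_i$. Since $\dim\ft=2(n-r)$, we get
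\begin{equation}\label{eq:count}
r=\sum_ir_i,\qquad\text{and for each $i$ either}\quad r_i=\rho_i=1\quad\text{or}\quad r_i>\rho_i\geq2 .
\end{equation}
The first alternative is the case $\dim\fk_i=3$. For a $J$-invariant real plane $P\subseteq\fg$, let $\omega_P$ be its area form, extended by zero on $P^\perp$.

\begin{proposition}\label{prop2}
At each point there are real numbers $\kappa_i$ such that, as a $4$-tensor,
\[ R=R|_K+\sum_{\dim\fk_i=3}\kappa_i\,\omega_{H_i}\otimes\omega_{H_i}. \]
\end{proposition}

\begin{proof}
We begin with an observation familiar from Riemannian holonomy theory. If a subspace $P$ is invariant under all curvature operators, then
\begin{equation}\label{eq:split}
R=R|_P+R|_{P^\perp}.
\end{equation}
Indeed, let $x,y\in P$ and $z\in P^\perp$. Pair symmetry gives $R_{yz}=R_{zx}=0$, and then the Bianchi identity gives $R_{xy}z=0$. The same holds with $P$ and $P^\perp$ exchanged.

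As $T$ and $J$ are parallel, each $R_{xy}$ is a skew-symmetric derivation of $\fg$ commuting with $J$. It preserves $\fz$, so $R=R|_\fz+R|_\fk$. For $x,y\in\fk$, the derivation $R_{xy}$ thus kills $\fz$, and so it equals $\ad_h$ for some $h\in\fk$. It commutes with $J$, so $h\in\ft$. Hence all curvature operators act on $\fk$ through $\ad\ft$. In particular they kill $\ft'$, and therefore also $J\ft'$.

The commuting skew-Hermitian operators in $\ad\ft$ split each $H_i$ into orthogonal invariant complex lines $P$. By \eqref{eq:dec} and \eqref{eq:split},
\[ R=R|_K+\sum_P\kappa_P\,\omega_P\otimes\omega_P .\]
Suppose that $\kappa_P\neq0$ for some $P=\mathrm{span}\{v,Jv\}\subseteq H_i$. Then $P^\perp$ is the kernel of the derivation $R_{v\,Jv}$, so it is a subalgebra. For $u\in P^\perp$, the skew-symmetric operator $\ad_u$ therefore preserves $P$. It acts there as a multiple of $J$, so it kills $y=[v,Jv]$ by the Jacobi identity. Since $y\in P^\perp$, we also have $[y,P]\subseteq P$. Thus $P+\RR y$ is an ideal contained in the simple ideal $\fk_i$. It follows that $\dim\fk_i=3$ and $P=H_i$.
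\end{proof}

\begin{proposition}\label{prop3}
Let $M$ be simply connected. Then $K$, $\fz\cap K^\perp$ and the $\fk_i$ extend to distributions that are parallel for both $\nabla$ and $\nabla^g$. They split $M$ as a Riemannian product, locally in general and globally if $g$ is complete. The factor tangent to $K$ is a K\"ahler factor, and the one tangent to $\fz\cap K^\perp$ is Euclidean. If $\dim\fk_i=3$, then the factor $L_i$ tangent to $\fk_i$ is Sasakian, its field $Y_i$ is $\nabla$-parallel and spans $\ft_i$, and $\frac1{c_i}\nabla^gY_i=J$ on $H_i$.
\end{proposition}

\begin{proof}
The holonomy group of $\nabla$ is connected and acts on $\fg$ by unitary automorphisms. It therefore preserves $\fz$, $K$, $\ft$ and each $\fk_i$. A $\nabla$-parallel distribution of ideals is also parallel for $\nabla^g=\nabla-\frac12\ad$, and de Rham's theorem \cite[Ch.~IV]{KN} gives the product.

The two connections agree on sections of $\fz$ and in the directions of $\fz$. So $J|_K$ is $\nabla^g$-parallel, and $J|_{K^\perp}$ is $\nabla^g$-parallel along $K$. This says that $K\oplus K^\perp$ is a Hermitian product with K\"ahler first factor. The factor tangent to $\fz\cap K^\perp$ is flat by Proposition \ref{prop2}.

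If $\dim\fk_i=3$, the line bundle $\ft_i$ has a $\nabla$-parallel unit section $Y_i$. On the plane $H_i$ we have $\ad_{Y_i}=2c_iJ$ with $c_i$ a nonzero constant, and we choose the sign of $Y_i$ to make $c_i>0$. Then $\nabla^g_xY_i=\frac12[Y_i,x]$. So $Y_i$ is Killing, and $\nabla^gY_i=c_iJ$ on $H_i$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm1}}]
The statements on kernels follow from Lemma \ref{lem3}, since $B$ and $\eta$ vanish on central vectors. The same lemma shows that $A>0$ if and only if $K=0$. In that case $\ft=\ft'+J\ft'$, and \eqref{eq:count} gives
\begin{equation}\label{eq:ineq}
n-r=\tfrac12\dim(\ft'+J\ft')\leq\sum_i\rho_i\leq\sum_ir_i=r .
\end{equation}
If $K\neq0$, Proposition \ref{prop3} provides a K\"ahler de Rham factor. Conversely, the tangent space of a K\"ahler factor is $J$-invariant and central, so it lies in $K$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm2}}]
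Here $\dim\ft=2$ and $\ft'\neq0$, so $K=0$ and $\sum_i\rho_i\leq2$. If one $\rho_i$ were equal to $1$, all of them would be, and \eqref{eq:count} would give $r\leq2<n-1$. So no $\fk_i$ has dimension $3$, and $R=0$ by Proposition \ref{prop2}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm3}}]
By hypothesis, the K\"ahler factor tangent to $K$ is locally a product of curves. So Proposition \ref{prop2} gives $R=\sum_P\kappa_P\,\omega_P\otimes\omega_P$, summed over mutually orthogonal complex lines. Up to a nonzero constant, the first Bismut Ricci form is $\sum_P\kappa_P\,\omega_P$. If it vanishes, then so does every $\kappa_P$.
\end{proof}

\section{{\em BKL} manifolds of dimension $4$ and $5$}\label{low}

We first check that multiple products are {\em BKL}, a fact obtained in \cite{ZZ45} from the structure equations.

\begin{lemma}\label{lem4}
A multiple product of $q\geq1$ Sasakian $3$-manifolds is a non-K\"ahler BKL manifold, with Bismut torsion $T=\sum_i2c_i\,Y_i^\flat\wedge\omega_{H_i}$.
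\end{lemma}

\begin{proof}
Let $\nabla$ be the metric connection with this torsion. It is a product connection, and $\nabla Y_i=0$ because $\ad_{Y_i}=2\nabla^gY_i$. On $L_i$ the form $T$ is a constant multiple of the volume form, so $\nabla T=0$ and $\sigma=0$. Hence $J|_{H_i}=\frac1{2c_i}\ad_{Y_i}$ is parallel, and so is $J$. As $T$ has no $(3,0)$-part, the Lie bracket $\nabla_ZW-\nabla_WZ-T(Z,W)$ of two $(1,0)$-fields has type $(1,0)$. Thus $J$ is integrable and $\nabla$ is the Bismut connection. It is K\"ahler-like by \eqref{eq:bianchi}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm4}}]
We may assume that $M$ is simply connected. When $r=\frac n2$, equality holds throughout \eqref{eq:ineq}. So there are $r$ simple ideals, all of dimension $3$, and $\ft=\ft'\oplus J\ft'$. By Proposition \ref{prop3}, $M=L_1\times\cdots\times L_r\times\RR^r$, and the $\nabla$-parallel fields $Y_i,JY_i$ form a frame of $\ft$. The $\RR^r$-components of the $JY_i$ are therefore constant and linearly independent. In suitable linear coordinates $u$ on $\RR^r$ we thus have
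\[ JY_i=\frac{\partial}{\partial u_i}+\sum_ja_{ij}Y_j, \]
where $a_{ij}=\la JY_i,Y_j\ra$ is a constant skew-symmetric matrix.

Let $S_i=L_i\times\RR$ be the multiple product with $JY_i=\partial/\partial u_i$. It is a non-K\"ahler {\em BKL} surface by Lemma \ref{lem4}. The flow $f_i^t$ of $Y_i$ on $L_i$ is complete, and it preserves the metric and $Y_i$, hence also $H_i$ and $J|_{H_i}$. Define a diffeomorphism $F:S_1\times\cdots\times S_r\to M$ by
\[ F(p_1,u_1,\dots,p_r,u_r)=\big(f_1^{\tau_1}(p_1),\dots,f_r^{\tau_r}(p_r),u\big),\qquad \tau_j=\sum_ia_{ij}u_i .\]
Its differential maps each $H_i$ unitarily to $H_i$, sends $Y_i$ to $Y_i$, and sends $\partial/\partial u_i$ to $JY_i$. So $F$ is biholomorphic, and $F^*g$ differs from the product metric only in the inner products among the fields $Y_i$ and $JY_i$.

On $S_j$, the formula $2\eta(Z)=\tr(\ad_Z|_V)$ shows that $\eta$ vanishes on $H_j$ and takes the value $c_j/\sqrt2>0$ on the unit $(1,0)$-vector $\varepsilon_j=-(JY_j+\sqrt{-1}\,Y_j)/\sqrt2$. So $\psi_j$ is dual to $\varepsilon_j$, and $F^*g$ has the form \eqref{eq:twist} with
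\[ h_{jk}=(F^*g)(\varepsilon_j,\ov\varepsilon_k)=\delta_{jk}-\sqrt{-1}\,a_{jk}. \]
This Hermitian matrix is positive definite, so it equals $\sum_id_{ij}\ov{d_{ik}}$ for an invertible matrix $(d_{ij})$. Its off-diagonal entries have zero real part. Hence $M$ is a pluriclosed twisted product of the $S_j$.

Since $\ft\neq0$, we always have $r\leq n-1$. So a full fourfold has $r=2$ or $r=3$ by Theorem \ref{thm1}. The first case has just been treated, and the second is Bismut flat by Theorem \ref{thm2}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm5}}]
Suppose that $R\not\equiv0$. Then $r=3$ by Theorems \ref{thm1} and \ref{thm2}, and some $r_i$ equals $1$ by Proposition \ref{prop2}. The other $r_j$ are at most $2$, so they equal $1$ by \eqref{eq:count}. There are thus three simple ideals, all of dimension $3$. Proposition \ref{prop3} gives $M=L_1\times L_2\times L_3\times\RR$, with $J=\frac1{c_i}\nabla^gY_i$ on $H_i$. The fields $Y_1,Y_2,Y_3$ and the unit field of $\RR$ form a $\nabla$-parallel orthonormal frame of $\ft$. So $J$ acts on them by a constant skew-symmetric orthogonal matrix, and $M$ is a multiple product.
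\end{proof}

\begin{thebibliography}{99}

\bibitem{AFe} I. Agricola and A. C. Ferreira, {\em Einstein manifolds with skew torsion,} arXiv:1209.5886.

\bibitem{AFF} I. Agricola, A. C. Ferreira, and T. Friedrich, {\em The classification of naturally reductive homogeneous spaces in dimensions $n\leq6$,} Differential Geom. Appl. {\bf 39} (2015), 59--92.

\bibitem{AFr} I. Agricola and T. Friedrich, {\em A note on flat metric connections with antisymmetric torsion,} Differential Geom. Appl. {\bf 28} (2010), 480--487.

\bibitem{AOUV} D. Angella, A. Otal, L. Ugarte, and R. Villacampa, {\em On Gauduchon connections with K\"ahler-like curvature,} Comm. Anal. Geom. {\bf 30} (2022), 961--1006.

\bibitem{BPT} G. Barbaro, F. Pediconi, and N. Tardini, {\em Pluriclosed manifolds with parallel Bismut torsion,} arXiv:2406.07039.

\bibitem{Bismut} J.-M. Bismut, {\em A local index theorem for non K\"ahler manifolds,} Math. Ann. {\bf 284} (1989), 681--699.

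\bibitem{IS} S. Ivanov and N. Stanchev, {\em The Riemannian Bianchi identities of metric connections with skew torsion and generalized Ricci solitons,} arXiv:2307.03986.

\bibitem{Knapp} A. W. Knapp, {\em Lie groups beyond an introduction,} 2nd ed., Birkh\"auser, 2002.

\bibitem{KN} S. Kobayashi and K. Nomizu, {\em Foundations of differential geometry,} Vol. I, Interscience, 1963.

\bibitem{MS} A. Moroianu and P. Schwahn, {\em Geometries with parallel, skew-symmetric and closed torsion,} arXiv:2605.13227.

\bibitem{Pittie} H. Pittie, {\em The Dolbeault-cohomology ring of a compact, even-dimensional Lie group,} Proc. Indian Acad. Sci. Math. Sci. {\bf 98} (1988), 117--152.

\bibitem{Samelson} H. Samelson, {\em A class of complex-analytic manifolds,} Portugaliae Math. {\bf 12} (1953), 129--132.

\bibitem{Strominger} A. Strominger, {\em Superstrings with torsion,} Nuclear Phys. B {\bf 274} (1986), 253--284.

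\bibitem{YZZ} S.-T. Yau, Q. Zhao, and F. Zheng, {\em On Strominger K\"ahler-like manifolds with degenerate torsion,} Trans. Amer. Math. Soc. {\bf 376} (2023), 3063--3085.

\bibitem{ZZ} Q. Zhao and F. Zheng, {\em Strominger connection and pluriclosed metrics,} J. Reine Angew. Math. {\bf 796} (2023), 245--267.

\bibitem{ZZ45} Q. Zhao and F. Zheng, {\em Bismut K\"ahler-like manifolds of dimension $4$ and $5$,} arXiv:2303.09267.

\end{thebibliography}

\end{document}
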